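\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The zero surface tension limit and the maximal load for a thin film on a rotating cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fourth-order equation for a viscous film on a rotating horizontal cylinder, with no slip at the wall, as the surface tension tends to zero. We prove that its nonnegative solutions converge, for large data and on every finite time interval, to a uniquely determined solution of Moffatt's conservation law. The convergence continues after shocks form and after the limit blows up by collecting mass in a point drop under the cylinder. The limit may have dry regions, approximated by exponentially thin precursor films. We then prove that every solution of the limit problem tends to a steady state determined by its mass. There are two explicit critical masses: a shock appears above the first, and all the mass in excess of the second ends up in the drop. Finally, we show that for small positive surface tension solutions spend most of their time near this steady state.
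\end{abstract}

\textbf{keywords:} thin film equation, vanishing surface tension, entropy solutions, viscosity solutions, concentration, coating flows

\section{Introduction}\label{S1}

A layer of viscous liquid can be kept on a horizontal cylinder by turning the cylinder about its axis. Gravity drains the liquid towards the lowest point, and the moving wall carries it up again. Let $h(x,t)$ be the thickness of the layer at the angle $x\in\T=\R/2\pi\mathbb Z$. In order to find how much liquid can be carried in this way, Moffatt \cite{Moff} derived the conservation law
\begin{equation}\label{Moff}
h_t+\left(h-\tfrac{\mu}{3}h^3\cos x\right)_x=0,
\end{equation}
in which $\mu>0$ measures gravity. Pukhnachov's model \cite{Pukh} also contains the surface tension $\chi>0$:
\begin{equation}\label{Pukh}
h_t+\left(h-\tfrac{\mu}{3}h^3\cos x\right)_x+\tfrac{\chi}{3}\left(h^3(h_x+h_{xxx})\right)_x=0 .
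\end{equation}
Chugunova, Pugh and Taranets \cite{CPT} constructed global nonnegative weak solutions of (\ref{Pukh}). They pointed out that the steady states computed in \cite{BBK} suggest that (\ref{Moff}) is the limit of (\ref{Pukh}) as $\chi\to0$, and that their own $H^1$ bound degenerates in this limit.

Justifying the limit involves three difficulties. First, equation (\ref{Pukh}) has no maximum principle, and its fourth-order term dissipates only special convex entropies. Second, the flux in (\ref{Moff}) is concave on one side of the cylinder and convex on the other. Third, bounded solutions of (\ref{Moff}) can blow up, so it is not clear in advance what the limit problem is.

Most earlier work on small surface tension concerns steady states. Those of (\ref{Moff}), with and without shocks, are described in \cite{Moff,John,OG}. The corresponding states of (\ref{Pukh}), including those with a pool near the bottom, were studied by matched asymptotics and computation in \cite{AHS,BBK}, and by dynamical systems methods and computation in \cite{BCPP}. For fixed surface tension and weak gravity, stability and bifurcation theorems for related models are proved in \cite{KLV,JLLV}. For the initial value problem, the closest result is due to Otto and Westdickenberg \cite{OW}. They proved that a thin film approximation of a conservation law with a strictly convex, $x$-independent flux converges to the Kruzhkov solution. To our knowledge, no convergence theorem has been available for the no-slip mobility $h^3$, even on an inclined plane.

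In this paper we consider
\begin{equation}\label{main}
h_t+h_x+\Bigl(h^3\bigl(\eps(h_{xxx}+\lambda h_x)+g(x)\bigr)\Bigr)_x=0,\qquad x\in\T,
\end{equation}
as $\eps\to0$. Here $\lambda\in\R$ is fixed, and $g\in C^\infty(\T)$ has only simple zeros, possibly none. We write
$$
F(x,p)=p+g(x)p^3,\qquad \Sigma=\{z:\ g(z)=0,\ g'(z)<0\},
$$
and call the points of $\Sigma$ \emph{sinks}. After $h$ is multiplied by $\sqrt\mu$, equation (\ref{Pukh}) is the case
\begin{equation}\label{cyl}
g(x)=-\tfrac13\cos x,\qquad \lambda=1,\qquad \Sigma=\{-\pi/2\},
\end{equation}
with $\eps=\chi/(3\mu^{3/2})$. A constant $g$ gives the inclined plane in a moving frame. The formal limit is then Huppert's equation \cite{Hup}.

We prove that the solutions of (\ref{main}) converge to a measure consisting of a film and of point masses at the sinks. The film is an entropy solution of $h_t+F(x,h)_x=0$ away from $\Sigma$. The primitive of the whole measure is the unique, possibly discontinuous, viscosity solution of $u_t+F(x,u_x)=0$ (Theorems \ref{T1} and \ref{T2}). For the cylinder we find the long-time limit of every such solution, which answers the question of the maximal load within Moffatt's model (Theorem \ref{T3}). This in turn describes the long-time behaviour of (\ref{Pukh}) for small $\chi$, and proves that the mass--flux diagrams computed in \cite{BBK,BCPP} converge, at each fixed mass, to that of (\ref{Moff}) (Theorem \ref{T4}).

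One convex entropy is enough to select among bounded solutions of a convex conservation law \cite{Pan,DOW}. From De Lellis, Otto and Westdickenberg \cite{DOW} we take the idea of proving this by averaging near a point where a test function touches the primitive. Here, however, we have no bound on the height, and we do not know beforehand that the capillary flux tends to zero. We use two one-sided inequalities instead. A local energy balance shows that any flux not accounted for by $F$ must point downhill. An entropy inequality, cut off at a slowly growing height and tested with functions of the primitive, gives the opposite bound. The latter remains valid across a drop and supplies the right condition there. Point masses have been related to discontinuous viscosity solutions in \cite{BSTT}, in a setting where they come from the initial data. Here they are created by the flow.

\section{Steady state solutions}\label{S2}

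In this section $g$ is given by (\ref{cyl}). We recall the solutions of $F(x,h)=q$, see \cite{Moff,John,OG}, and choose one steady state for each mass.

For $0\le q\le2/3$ let $h_q(x)\in[0,1]$ be the smallest nonnegative root, and let $\mathcal M(q)=\int_\T h_q\,dx$. For $q<2/3$ this root is smooth, and Lagrange's inversion formula gives
$$
h_q(x)=\sum_{k\ge0}\tfrac1{2k+1}\tbinom{3k}{k}\left(\tfrac{\cos x}{3}\right)^kq^{2k+1}.
$$
The terms with odd $k$ have mean zero and the others have positive mean. Hence
\begin{equation}\label{convex}
\mathcal M''(q)>0,\qquad \partial_qh_q=(1-h_q^2\cos x)^{-1}\ge\tfrac12\qquad(0<q<2/3).
\end{equation}
Put $h_*=h_{2/3}$. Where $\cos x>0$, let $h^*(x)$ be the largest root of $F(x,h)=2/3$, and put $h^*=+\infty$ elsewhere. Then $h_*<h^*$ except at $x=0$, where both equal $1$. For $p\ge0$,
\begin{equation}\label{roots}
F(x,p)\ge\tfrac23\iff h_*(x)\le p\le h^*(x),
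\end{equation}
and the same holds with strict inequalities. Since $h^*\sim\sqrt{3/\cos x}$ as $x\downarrow-\pi/2$, both of the \emph{critical masses}
\begin{equation}\label{M12}
M_1=\int_\T h_*\,dx\approx4.44,\qquad M_2=M_1+\int_{-\pi/2}^0(h^*-h_*)\,dx\approx6.9
\end{equation}
are finite.

For $0<M<M_1$ define $q(M)=\mathcal M^{-1}(M)$ and $U_M(x)=\int_0^xh_{q(M)}$. For $M\ge M_1$ define $q(M)=2/3$ and
\begin{equation}\label{V12}
V_1(x)=-M+\int_{-2\pi}^xh_*,\qquad V_2(x)=-\int_x^0h^* .
\end{equation}
In this case let $U_M=V_1$ on $[-2\pi,-\pi/2)$ and $U_M=\max\{V_1,V_2\}$ on $[-\pi/2,0]$, and extend by $U_M(x+2\pi)=U_M(x)+M$.

In both cases $\rho_M:=U_M'$ is a measure of mass $M$ on $\T$. The function $V_2-V_1$ increases from $M-M_2$ to $M-M_1$ on $[-\pi/2,0]$, so there are three regimes:
\begin{enumerate}
\item[1)] If $M\le M_1$, then $\rho_M=h_{q(M)}$ is continuous.
\item[2)] If $M_1<M<M_2$, then $\rho_M=h^*$ on an interval $(x_M,0)$ and $\rho_M=h_*$ elsewhere. There is a shock at $x_M\in(-\pi/2,0)$.
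\item[3)] If $M\ge M_2$, then $\rho_M$ has density $h^*$ on $(-\pi/2,0)$, density $h_*$ elsewhere, and a point mass $M-M_2$ at $-\pi/2$.
\end{enumerate}

\section{Existence, regularity and convergence}\label{S3}

We return to a general $g$. For $M>0$ let $\mathcal U_M$ be the set of functions $u\in C([0,T);L^1_{loc}(\R))$ which are nondecreasing in $x$ and satisfy $u(x+2\pi,t)=u(x,t)+M$. Put $u^\pm(x,t)=u(x\pm0,t)$. The function $u^+$ is the infimum of the continuous functions $\delta^{-1}\int_x^{x+\delta}u$, so it is upper semicontinuous in $(x,t)$. Likewise $u^-$ is lower semicontinuous.

\begin{definition}\label{Dvisc}
A function $u\in\mathcal U_M$ is a subsolution of
\begin{equation}\label{HJ}
u_t+F(x,u_x)=0
\end{equation}
if, for every $\zeta\in C^1$, one has $\zeta_t+F(x,\zeta_x)\le0$ at each local maximum of $u^+-\zeta$ with $t>0$. It is a supersolution if $\zeta_t+F(x,\zeta_x)\ge0$ at each local minimum of $u^--\zeta$ with $t>0$. It is a viscosity solution if it is both.
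\end{definition}

This is the usual notion of a discontinuous viscosity solution \cite[Ch.~V]{BC}, and it is imposed at the sinks too. It suffices to use smooth $\zeta$ and strict extrema. Since $u$ is monotone, $\zeta_x\ge0$ at all the points in question.

\begin{theorem}[The limit problem]\label{T1}
Let $0\le h_0\in L^\infty(\T)$ have mass $M>0$. Then (\ref{HJ}) has a unique viscosity solution $u\in\mathcal U_M$ on $[0,\infty)$ with $u(x,0)=u_0(x):=\int_0^xh_0$. Its derivative has the form
$$
\rho(t):=u_x(\cdot,t)=h(\cdot,t)\,dx+\sum_{z\in\Sigma}m_z(t)\,\delta_z,
$$
where the $m_z\ge0$ are Lipschitz functions and, uniformly in $t\ge0$,
\begin{equation}\label{hbound}
0\le h(x,t)\le C\operatorname{dist}(x,\Sigma)^{-1/2}
\end{equation}
($h\le C$ if $\Sigma=\emptyset$). The equation $\rho_t+F(x,h)_x=0$ holds in distributions on $\T\times(0,\infty)$, and $h$ is a Kruzhkov entropy solution away from $\Sigma$. As long as the conservation law has a bounded nonnegative entropy solution with data $h_0$, that solution equals $\rho$.
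\end{theorem}

We measure weak convergence on $\T$ by $\|\rho\|_*=\sup\{\int\phi\,d\rho:\ |\phi|,|\phi'|\le1\}$. By an \emph{admissible} solution of (\ref{main}) we mean any weak solution obtained by the construction of \cite{BF,CPT}, which is recalled in Section \ref{Sreg}.

\begin{theorem}[Convergence]\label{T2}
Let $h_0$, $\rho$ and $h$ be as in Theorem \ref{T1}. Let $h^\eps$ be admissible solutions of (\ref{main}) whose data $0\le h_0^\eps\in H^1(\T)$ satisfy
\begin{equation}\label{data}
\|h^\eps_0-h_0\|_*\to0,\qquad \eps\int(h^\eps_{0,x})^2dx\le C,\qquad\int\log_+\frac1{h_0^\eps}\,dx\le C\eps^{-1/64}.
\end{equation}
Then for every $T<\infty$ and every closed arc $I\subset\T\setminus\Sigma$,
$$
\sup_{0\le t\le T}\|h^\eps(t)-\rho(t)\|_*\to0,\qquad h^\eps\to h\ \text{ in }L^1(I\times(0,T))\qquad(\eps\to0).
$$
\end{theorem}

One may take $h_0^\eps=h_0$ whenever $h_0\in H^1$ and $\log h_0\in L^1$. This includes all the data of \cite{CPT}, where $1/h_0\in L^1$. For an arbitrary nonnegative $h_0\in H^1$ one may add a precursor film of any thickness $b_\eps\to0$ with $b_\eps\ge\exp(-\eps^{-1/64})$, and the limit does not depend on $b_\eps$. We have not tried to optimize the exponent $1/64$.

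\subsection{Regularized Problem}\label{Sreg}

For $0\le\kappa\le1$ and $0<\eps\le1$, consider
\begin{equation}\label{reg}
\begin{gathered}
h_t+h_x+J_x=0,\qquad J=f(h)P,\\
f(h)=\frac{h^4}{h+\kappa},\qquad P=\eps(h_{xxx}+\lambda h_x)+g .
\end{gathered}
\end{equation}
For $\kappa=0$ this is (\ref{main}). A \emph{positive solution} will mean a positive solution that is smooth for $t>0$ and continuous into $H^1$ for $t\ge0$.

For $\kappa>0$ and positive $H^1$ data there is a global positive solution \cite{BF,CPT}. In \cite{CPT} the function $g$ has mean zero, but this is not needed. Indeed, the time derivatives of $\frac\eps2\int(h_x^2-\lambda h^2)$ and of $\int(\frac1{2h}+\frac\kappa{6h^2})$ are at most $C(1+\int h_x^2)$. Gr\"onwall's lemma then gives the two bounds on which the construction rests.

Fix $\eps$, and take data $h_{0,\kappa}\ge h_0^\eps+\kappa$ which tend to $h_0^\eps$ in $H^1$ as $\kappa\to0$. The solutions are bounded in $C^{1/2,1/8}_{x,t}$ on bounded time intervals. An \emph{admissible solution} is any locally uniform limit along a sequence $\kappa\to0$. We use neither uniqueness nor positivity of admissible solutions.

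With a positive solution we associate its primitive $u$, defined on the real line by
\begin{equation}\label{prim}
u_x=h,\qquad u_t=-h-J,\qquad u(0,0)=0 .
\end{equation}

\subsection{A priori estimates}

The three lemmas below are proved in Appendix \ref{SA}. Put
$$
N=\frac{h}{1+h}\,h_{xx}^2+\frac{h_x^4}{(1+h)^2}.
$$

\begin{lemma}\label{L1}
There is a function $G$, depending on $\kappa$, with $0\le G(h)\le C(1+\log_+\frac1h+\frac\kappa h)$, such that positive solutions of (\ref{reg}) satisfy
\begin{gather}
\frac d{dt}\int G(h)\,dx+c\,\eps\int N\,dx\le C,\label{ent}\\
\|h\|_\infty^3+\int h^2dx\le C\Bigl(1+\int h_x^2dx\Bigr)\le C'\Bigl(1+\int N\,dx\Bigr)^{3/5}.\label{interp}
\end{gather}
The positive constants depend only on $g$, $\lambda$ and an upper bound for the mass.
\end{lemma}

Now let $h_j$ be positive solutions on intervals $[0,T_j]\subset[0,T]$, with $\eps_j\to0$, $\kappa_j\to0$ and masses tending to $M>0$. We often omit the index $j$, and we set
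$$
E=\eps^{-1/64},\qquad K=E^5 .
$$
Double integrals are over $\T\times(0,T_j)$ unless indicated otherwise. We assume that
\begin{equation}\label{H}
\eps\int h_x^2(x,0)\,dx\le C,\qquad\eps\iint N\le CE,\qquad\sup_{t\le T_j}\Bigl|\int_0^t\!\!\int gJ\Bigr|\le C .
\end{equation}
By (\ref{prim}), the last condition holds if $u_j$ is bounded in $L^1(0,2\pi)$. It also holds whenever $\int g=0$, because the oscillation of $u_j$ over a period is the mass.

\begin{lemma}\label{L2}
Assume (\ref{H}). Then
\begin{equation}\label{high}
\iint_{\{h\le2K\}}g^2h^3\le C,\qquad\iint_{\{h>2K\}}|g|\,h\le\frac CK .
\end{equation}
For every $0\le\phi\in C_c^\infty(\T\times(0,\liminf T_j))$,
\begin{equation}\label{downhill}
\iint\phi\,gJ\ge\iint_{\{h\le2K\}}\phi\,g^2f(h)-o(1)\qquad(j\to\infty).
\end{equation}
\end{lemma}

The last estimate uses a variant of the power entropies of \cite{BBD,BP}. Fix a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. Define
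$$
\eta^\kappa(h)=\int_h^\infty\frac{(s-h)\,s}{(1+s)^{5/4}f(s)}\,ds,\qquad\eta_j(h)=\theta(h/K)\,\eta^{\kappa_j}(h),
$$
$$
\Psi_j(h)=\int_0^hf\eta_j''\,ds,\qquad Q_j=f\eta_j'-\Psi_j,\qquad B_j=hQ_j-f\eta_j .
$$
Let $\eta,\Psi,Q,B$ be the same functions with $\kappa=0$ and without the cutoff. Then $\eta$ is positive, decreasing and strictly convex, with $\eta(0)=+\infty$, and $\eta_j\ge\eta$ on $(0,K]$. Moreover,
\begin{equation}\label{QB}
Q'=3h^2\eta',\qquad B=hQ-h^3\eta .
\end{equation}

\begin{lemma}\label{L3}
The functions $\Psi_j,Q_j,B_j$ converge to $\Psi,Q,B$ uniformly on bounded sets, and
\begin{equation}\label{growth}
|\Psi_j|+|Q_j|+h^{-1}|B_j|\le C\min\{h,2K\}^{3/4}.
\end{equation}
Assume (\ref{H}). Let $I$ be a bounded interval, let $0\le t_1<t_2\le T_j$, and let $\varphi(x,t,v)\ge0$ be a $C^2$ function such that $\varphi(x,t,u_j(x,t))$ vanishes near $\partial I\times[t_1,t_2]$. Then
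\begin{multline}\label{lag}
\int_I\eta_j\varphi\,dx\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_I\Bigl(\eta_j(\varphi_t+\varphi_x)+gQ_j\varphi_x+gB_j\varphi_v-g'\Psi_j\varphi\Bigr)dx\,dt\\
+CE^{-1/4}.
\end{multline}
Here $\eta_j,Q_j,B_j,\Psi_j$ are evaluated at $h_j$, while $\varphi$ and its partial derivatives are evaluated at $v=u_j$. The constant depends on $\varphi$ only through $|I|$ and a bound for its derivatives of order at most two at these points.
\end{lemma}

By (\ref{high}) and conservation of mass, $\iint_{\{h\le2K\}}|g|h^2\le C$. Combining this with (\ref{growth}) and the second part of (\ref{high}) gives
\begin{equation}\label{tail}
\limsup_{j\to\infty}\iint_{\{h_j>R\}}|g|\bigl(h_j+|B_j(h_j)|\bigr)\le CR^{-1/4}\qquad(R\ge1).
\end{equation}

\subsection{Identification of the limit}

We continue $u_j$ to $[0,T]$ by keeping it constant in time after $T_j$.

\begin{proposition}\label{P1}
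Assume (\ref{H}). Along a subsequence, $T_j\to T_*$ and $u_j\to u$ in $C([0,T];L^1_{loc})$, and $u\in\mathcal U_M$ is a viscosity solution of (\ref{HJ}) for $0<t<T_*$. Let $\av{\cdot}$ denote the average with respect to the Young measure of $h_j$. Then $g^2\av{h^3}\in L^1$ and, in distributions for $0<t<T_*$,
\begin{equation}\label{YM}
u_x\ge\av h,\qquad gu_x=g\av h,\qquad g\bigl(u_t+\av h\bigr)+g^2\av{h^3}\le0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} The $u_j$ are monotone in $x$. By the theorems of Helly and Arzel\`a--Ascoli, it suffices to prove that they are equicontinuous in time with values in $L^1(0,2\pi)$.

Suppose not. Then along a subsequence there are $s_j<t_j\le T_j$ with $t_j-s_j\to0$ and $\|u_j(t_j)-u_j(s_j)\|_{L^1}=d>0$. Put $c_j=u_j(0,s_j)$. We may assume that $u_j(\cdot,s_j)-c_j$ and $u_j(\cdot,t_j)-c_j$ converge pointwise to monotone functions. The two limits differ at some common point of continuity. Hence there are an open interval $I$ and a function $0\le\Phi\in C_c^\infty(\R)$ such that, for large $j$ and $x\in I$,
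$$
\Phi(u_j(x,s_j)-c_j)=0,\qquad\Phi(u_j(x,t_j)-c_j)=1 .
$$
Take $0\le\phi\in C_c^\infty(I)$, $\phi\not\equiv0$, and use $\varphi=\phi(x-t+t_j)\Phi(v-c_j)$ in (\ref{lag}) on $[s_j,t_j]$. Since $\varphi_t+\varphi_x=0$, the right-hand side tends to zero by (\ref{growth}) and (\ref{tail}). Thus $\int\phi\,\eta_j(h_j(x,t_j))\,dx\to0$. This is impossible: for fixed $R$ and large $j$ we have $\eta_j(h_j)\ge\eta(R)>0$ outside a set of measure at most $C/R$.

Monotonicity and the convergence just proved imply that, whenever $(x_j,t_j)\to(x,t)$,
\begin{equation}\label{relax}
u^-(x,t)\le\liminf u_j(x_j,t_j)\le\limsup u_j(x_j,t_j)\le u^+(x,t).
\end{equation}

\emph{Step 2: the Young measure.} A subsequence of $h_j$ generates a Young measure on $[0,\infty)$, see Lemma \ref{LB2}, and $u_x\ge\av h$. By (\ref{growth}) and (\ref{tail}), the functions $\Psi_j(h_j)$, $Q_j(h_j)$, $gh_j$ and $gB_j(h_j)$ converge weakly in $L^1$ to $\av\Psi$, $\av Q$, $g\av h$ and $g\av B$. In particular $gu_x=g\av h$, and
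$$
gJ_j=-g(\partial_tu_j+h_j)\to-g(u_t+\av h)
$$
in distributions. The remaining claims about the Young measure follow from (\ref{high}), (\ref{downhill}) and lower semicontinuity.

\emph{Step 3: averages near a contact point.} Let $\sigma=\pm1$ and let $\zeta$ be smooth. Suppose that $\sigma(u^\sigma-\zeta)$ has a strict maximum, equal to $0$, at the centre $(x_0,t_0)$ of a closed rectangle in $\R\times(0,T_*)$. We work in this rectangle. Put
$$
g_0=g(x_0),\qquad k=\zeta_x(x_0,t_0)\ge0,\qquad r=\zeta_t(x_0,t_0)+F(x_0,k).
$$
We must show that $\sigma r\le0$. Assume that $\sigma r>0$.

For small $\delta>0$ define
$$
\varphi(x,t,v)=\bigl(\sigma(v-\zeta)+\delta\bigr)_+^3,\qquad\omega(x,t)=3\bigl(\sigma(u-\zeta)+\delta\bigr)_+^2 .
$$
Then $\varphi(x,t,u)\le\delta\omega$, and the support of $\omega$ shrinks to $(x_0,t_0)$ as $\delta\to0$. Also $\omega>0$ near $(x_0+\sigma\ell,t_0)$ for small $\ell>0$, by monotonicity and the semicontinuity of $u^{-\sigma}$. We may therefore define the probability average
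$$
[b]=\iint\omega\,\av b\Big/\iint\omega
$$
of a function $b(x,t,h)$. For the rest of the proof, $o(1)$ refers to $\delta\to0$.

The compactly supported function $\sigma\varphi(x,t,u)$ is a nondecreasing $C^1$ function of $u-\zeta$, with derivative $\omega$. By (\ref{YM}), $u$ has locally bounded variation on almost every line parallel to an axis, and the singular parts of $u_x$ and of $-gu_t$ on these lines are nonnegative. Integrate the derivative of $\sigma\varphi(x,t,u)$ along the lines. The one-dimensional chain rule gives
\begin{equation}\label{avg}
[h]\le[\zeta_x]=k+o(1),\qquad[g(\zeta_t+h)+g^2h^3]\le0,
\end{equation}
with $[h]=[\zeta_x]$ if $g_0\ne0$. In particular $[g^2h^3]\le C$. If $g_0\ne0$, then $[h^3]\le C$ and
\begin{equation}\label{avg2}
g_0r+g_0^2\bigl([h^3]-k^3\bigr)\le o(1).
\end{equation}
Jensen's inequality then gives $g_0r\le0$. So in every case $\sigma g_0=-|g_0|$, and
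$$
\sigma(\zeta_t+\zeta_x)(x_0,t_0)=|r|+|g_0|k^3>0 .
$$

Now use $\varphi$ in (\ref{lag}). By (\ref{relax}), for small $\delta$ and large $j$ the function $\varphi(x,t,u_j)$ is supported in a small neighbourhood of $(x_0,t_0)$, where $\varphi_t+\varphi_x\le0$. We can therefore let $j\to\infty$, using lower semicontinuity in the term with $\eta_j$ and Step 2 in the others. Since $[|Q|+|\Psi|]\le C$, the result is
\begin{equation}\label{avg3}
\bigl(|r|+|g_0|k^3-o(1)\bigr)[\eta]\le\sigma[g(B-kQ)]+o(1).
\end{equation}
By Jensen's inequality and (\ref{avg}), $\liminf[\eta]\ge\eta(k)>0$.

\emph{Step 4: the contradiction.} Suppose first that $g_0=0$. We have
$$
|gB|\le C|g|^{1/4}h\,(|g|h)^{3/4}\le C|g|^{1/4}(h+g^2h^3).
$$
Hence the right-hand side of (\ref{avg3}) tends to zero, which is a contradiction.

Suppose next that $g_0\ne0$. The right-hand side of (\ref{avg3}) is bounded. Thus $[\eta]$ is bounded, and so $k>0$. By (\ref{QB}), inequality (\ref{avg3}) becomes
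\begin{equation}\label{avg4}
|r|[\eta]+|g_0|\bigl[(h-k)Q-(h^3-k^3)\eta\bigr]\le o(1).
\end{equation}
Introduce
\begin{align*}
\Lambda(h)&=(h-k)(Q(h)-Q(k))-(h^3-k^3)(\eta(h)-\eta(k))\\
&=\tfrac32\int_k^h\!\!\int_k^h(s^2-\tau^2)(\eta'(s)-\eta'(\tau))\,ds\,d\tau .
\end{align*}
This function is positive for $h\ne k$ and tends to $+\infty$ as $h\to0$. As $h\to\infty$ we have $\Lambda\sim\eta(k)h^3$. Since $[h]\to k$, inequalities (\ref{avg4}) and (\ref{avg2}) yield
\begin{equation}\label{avg5}
|r|[\eta]+|g_0|[\Lambda]\le\eta(k)|g_0|\bigl([h^3]-k^3\bigr)+o(1)\le\eta(k)|r|+o(1).
\end{equation}
As $\liminf[\eta]\ge\eta(k)$, it follows that $[\Lambda]\to0$. For every $\vartheta>0$ we have $|h^3-k^3|\le\vartheta+C_\vartheta\Lambda(h)$, and so $[h^3]\to k^3$. The first inequality in (\ref{avg5}) now gives $|r|\eta(k)\le0$, a contradiction.
\end{proof}

\subsection{A comparison principle}

The standard comparison theorem does not apply to (\ref{HJ}), because $F_x$ grows cubically in $p$. Its conclusion $u^+\le v^-$ is in fact false once a drop has formed. We first deform the subsolution by a change of variable which shifts its jumps to the right.

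\begin{lemma}\label{Lcomp}
Let $u,v\in\mathcal U_M$ be a subsolution and a supersolution with $u(\cdot,0)\le v(\cdot,0)$ a.e. Assume that one of these two initial functions is continuous outside $\Sigma$. Then $u(\cdot,t)\le v(\cdot,t)$ a.e., for every $t<T$.
\end{lemma}

\begin{proof}
There are $\xi\in C^\infty(\T)$, $\tau\in\R$ and $c>0$ such that
\begin{equation}\label{xi}
\tau g+g'\xi-3g\xi'\ge3c,\qquad\xi=-1\ \text{ near }\Sigma .
\end{equation}
If $g$ has no zeros, take $\xi=0$ and $\tau=\operatorname{sgn}g$. Otherwise take $\tau=0$, and $\xi=\operatorname{sgn}g'$ near each zero. Between consecutive zeros,
$$
g'\xi-3g\xi'=-3g|g|^{1/3}\bigl(\xi|g|^{-1/3}\bigr)' .
$$
On such an interval $\xi|g|^{-1/3}$ runs from $+\infty$ to $-\infty$ if $g>0$, and from $-\infty$ to $+\infty$ if $g<0$. So we can complete $\xi$ in such a way that the derivative of this function has the strict sign of $-g$. This gives (\ref{xi}).

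Fix $T'<T$. For small $\delta>0$ let $X(x)=x+\delta\xi(x)$ and $\tilde u(x,t)=u^+(X(x),(1+\delta\tau)t)$. For $p\ge0$, Taylor's formula and (\ref{xi}) give
\begin{align*}
(1+\delta\tau)F(X,p/X')&\ge F(x,p)+2c\delta p^3-C\delta p\\
&\ge F(x,p)+c\delta p^3-C_1\delta .
\end{align*}
Hence, in the viscosity sense,
$$
\tilde u_t+F(x,\tilde u_x)+c\delta\tilde u_x^3\le C_1\delta .
$$
Let $\ell_\delta=\sup_x(\tilde u-v^-)(x,0)$. Near $\Sigma$ this difference is nonpositive, because $X(x)<x$. Elsewhere one of the initial functions is uniformly continuous. Therefore $\limsup_{\delta\to0}\ell_\delta\le0$.

We claim that
\begin{equation}\label{claim}
\tilde u-v^-\le\ell_\delta+C_1\delta t+\frac\delta{T'-t}\qquad(0\le t<T').
\end{equation}
Suppose not, and maximize
$$
\tilde u(x,t)-v^-(y,s)-\frac{(x-y)^2+(t-s)^2}{2\beta}-C_1\delta t-\frac\delta{T'-t}
$$
over $x,y\in\R$, $0\le t<T'$ and $0\le s\le T'$. The maximum exists, since the expression is unchanged when $2\pi$ is added to both $x$ and $y$. As $\beta\to0$ we have $x-y\to0$ and $t-s\to0$. The failure of (\ref{claim}) and semicontinuity force $t,s>0$ for small $\beta$. Subtracting the two viscosity inequalities, with $p=(x-y)/\beta\ge0$, we find
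$$
\frac{\delta}{(T'-t)^2}+c\delta p^3\le(g(y)-g(x))\,p^3 .
$$
This is false for small $\beta$, so (\ref{claim}) holds. Finally, $\tilde u(\cdot,t)\to u(\cdot,t)$ in $L^1_{loc}$ as $\delta\to0$.
\end{proof}

We also need a simple fact about stationary subsolutions.

\begin{lemma}\label{Lbar}
Let $v$ be an upper semicontinuous viscosity subsolution of $F(x,v')\le L$. Let $\zeta\in C^1[x_1,x_2]$ satisfy $F(x,\zeta')>L$. Then $v-\zeta$ attains its maximum over $[x_1,x_2]$ at an endpoint. If, in addition, $g\ge0$ on a left neighbourhood of $x_2$, then $v-\zeta$ is nonincreasing on $[x_1,x_2)$.
\end{lemma}

\begin{proof}
An interior maximum would contradict the definition of a subsolution. Where $g\ge0$, the function $F$ is increasing in $p$. We may then increase $\zeta'$ in an arbitrarily small left neighbourhood of $x_2$ until the maximum cannot be at $x_2$. Applying this on each interval $[x,x_2]$ gives the second statement.
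\end{proof}

\subsection{Proof of existence, regularity and convergence}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Uniqueness follows from Lemma \ref{Lcomp}. Let $L=\|h_0\|_\infty+\|g\|_\infty\|h_0\|_\infty^3$. Then $u_0-Lt$ is a subsolution and $u_0+Lt$ is a supersolution. Hence any viscosity solution with data $u_0$ satisfies
\begin{equation}\label{Lt}
|u(\cdot,t)-u_0|\le Lt .
\end{equation}

\emph{Existence and weak convergence.} Data satisfying (\ref{data}) always exist: mollify $h_0$ at the scale $\sqrt\eps$ and add $\eps$. Take any admissible solutions as in Theorem \ref{T2} and any sequence $\eps_j\to0$. Choose positive solutions $h_j$ from their construction, with $\kappa_j\le\eps_j$, which are within $\eps_j$ of $h^{\eps_j}$ uniformly on $\T\times[0,T]$ and in $H^1$ at $t=0$. Then $u_j(\cdot,0)\to u_0$.

Let $T_j\le T$ be the largest time up to which $\|u_j(t)-u_0\|_{L^1(0,2\pi)}\le2\pi LT+1$. By (\ref{data}) and (\ref{ent}), hypothesis (\ref{H}) holds. The limit in Proposition \ref{P1} satisfies (\ref{Lt}) on $[0,T_*]$. Since the convergence is uniform in time, $T_j=T$ for large $j$. Thus a viscosity solution exists for every $T$. By uniqueness the whole family of primitives converges to it in $C([0,T];L^1_{loc})$. An integration by parts gives the convergence in $\|\cdot\|_*$.

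\emph{Regularity.} Comparing $u(\cdot,\cdot+s)$ with $u\pm Ls$ shows that $u^\pm$ are $L$-Lipschitz in time. By Lemma \ref{LB1}(a), for every $t>0$,
$$
F(x,u^+_x)\le L,\qquad F(x,u^-_x)\ge-L
$$
in the viscosity sense in $x$. Where $g<0$, the second inequality and Lemma \ref{LB1}(b) give $u_x\le C|g|^{-1/2}$. Let $(y,z)$ be a maximal interval on which $g>0$, so that $z\in\Sigma$. For small $\ell>0$ we have $F(x,L+1)>L$ on $[y-\ell,z]$, and Lemma \ref{Lbar} gives $u_x\le L+1$ on $[y-\ell,z)$. The same bound holds everywhere if $g>0$ on $\T$.

This proves (\ref{hbound}) and the form of $\rho$, with $m_z=(u^+-u^-)(z,\cdot)$. Away from $\Sigma$ the function $u$ is locally Lipschitz, so $u_t+F(x,h)=0$ a.e. Differentiating in $x$ gives the conservation law. The statements about entropy solutions follow from Lemma \ref{LB1}(d) and uniqueness.

\emph{Strong convergence.} By (\ref{YM}), the density $h$ of $\rho$ is the mean of the Young measure. Inserting $u_t=-F(x,\av h)$ into (\ref{YM}) gives $\av{h^3}\le\av h^3$ a.e. Hence the Young measure is a Dirac mass, and $h_j\to h$ in measure. If the closed arc $I$ avoids $\Sigma$, the integrals of $h_j$ over $I\times(0,T)$ converge to that of $h$. Since $h_j\ge0$, convergence in $L^1$ follows.
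\end{proof}

\section{Long--time behaviour and the maximal load}\label{S4}

From now on we consider the cylinder (\ref{cyl}) and use the notation of Section \ref{S2}.

\begin{lemma}\label{Lss}
The function $U_M(x)-q(M)t$ is a viscosity solution of (\ref{HJ}).
\end{lemma}

\begin{proof}
Only the points at which $U_M$ is not $C^1$ need checking. At the shock $x_M$ no test function touches from above. Those touching from below have slope in $[h_*,h^*]$, and (\ref{roots}) applies. If $M\ge M_2$, then $U_M^+$ has infinite right slope at $-\pi/2$, so again no test function touches from above. One touching $U_M^-$ from below has slope $p\ge h_*(-\pi/2)=2/3$, and $F(-\pi/2,p)=p$.
\end{proof}

\begin{theorem}[Maximal load]\label{T3}
Let $u\in\mathcal U_M$ be any viscosity solution on $[0,\infty)$, and let $\rho=u_x$. There is a constant $c$ such that
$$
u(\cdot,t)+q(M)t\to U_M+c\ \text{ in }L^1_{loc},\qquad\|\rho(t)-\rho_M\|_*\to0\qquad(t\to\infty).
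$$
For the solutions of Theorem \ref{T1}, the mass of the drop satisfies
$$
\lim_{t\to\infty}m_{-\pi/2}(t)=(M-M_2)_+ .
$$
\end{theorem}

In particular, if $M>M_2$ then every bounded initial film forms a drop in finite time. The sinks therefore cannot be included in the $L^1$ convergence of Theorem \ref{T2}. In the variables of (\ref{Moff}), the largest mass that the film can carry in the long run is $M_2/\sqrt\mu$.

\begin{proof}
It suffices to prove the first limit. The second follows from it, and the third then follows from (\ref{hbound}). Write $q=q(M)$ and $w=u+qt-U_M$. By Lemmas \ref{Lcomp} and \ref{Lss}, the essential infimum $\underline w(t)$ of $w(\cdot,t)$ is nondecreasing, and the essential supremum $\overline w(t)$ is nonincreasing.

\medskip\noindent\emph{Case 1: $M<M_1$.} Suppose that $\overline w-\underline w\ge3\vartheta$ for all $t$, where $0<\vartheta\le1$. Fix $t_0$. Since $w_x\ge-h_q\ge-1$, there is an $x_0$ such that
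\begin{equation}\label{bump}
w(x,t_0)\ge\underline w(t_0)+\vartheta\qquad\text{for }|x-x_0|<\vartheta/2 .
\end{equation}
We place a spreading wave under $w$. Choose $s_0>0$ with $[q-s_0,q+s_0]\subset(0,2/3)$, and for $t\ge t_0$ set
$$
S(x,t,s)=\int_{x_0}^x(h_{q+s}-h_q)\,dy-s(t-t_0)+\tfrac\Gamma2s^2,\qquad Z=\min_{|s|\le s_0}S\le0 .
$$
By (\ref{convex}) we can choose $\Gamma$ and $c_0>0$, independent of $x_0$, such that
\begin{equation}\label{Sss}
S_{ss}\ge c_0(2+x-x_0)\qquad\text{for }x\ge x_0-1 .
\end{equation}
For $x>x_0-1$ the minimizer $s$ is thus unique and continuous. Hence $Z$ is $C^1$ there, with $Z_t=-s$ and $Z_x=h_{q+s}-h_q$. So $U_M-qt+Z$ is a classical solution of (\ref{HJ}) in this region, and it is increasing in $x$.

Take $s=\pm s_1$ with $s_1>0$ small, and use $\partial_qh_q\ge1/2$. This shows that
$$
Z\le-\tfrac14s_1\vartheta+\tfrac\Gamma2s_1^2\le-2\vartheta_1\quad\text{unless}\quad-\tfrac\vartheta2<x-x_0<\tfrac\vartheta2+2(t-t_0),
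$$
where $\vartheta_1\in(0,\vartheta]$ does not depend on $x_0$ or $t_0$. The function
$$
U_M(x)-qt+\underline w(t_0)+\max_{n\in\mathbb Z}\bigl(Z(x+2\pi n,t)+\vartheta_1\bigr)_+
$$
is therefore locally a maximum of finitely many classical solutions. It is a subsolution in $\mathcal U_M$, and by (\ref{bump}) it lies below $u$ at $t=t_0$. By Lemma \ref{Lcomp} it stays below $u$.

The quantity $S_s(x,t,0)=\int_{x_0}^x\partial_qh_q\,dy-(t-t_0)$ increases by $\mathcal M'(q)$ over each period in $x$. Given $(x,t)$, choose $y\in x+2\pi\mathbb Z$ with $|S_s(y,t,0)|\le\mathcal M'(q)$. Then $y\to\infty$ as $t\to\infty$, uniformly in $x$. By (\ref{Sss}),
$$
Z(y,t)\ge-\frac{\mathcal M'(q)^2}{2c_0(2+y-x_0)}\to0 .
$$
Thus $\underline w(\infty)\ge\underline w(t_0)+\vartheta_1$ for every $t_0$. This is impossible, since $\underline w$ is bounded. Hence $\overline w$ and $\underline w$ have the same limit.

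\medskip\noindent\emph{Case 2: $M\ge M_1$.} Now $q=2/3$. Following an idea of Namah and Roquejoffre \cite{NR}, we use monotonicity in time at the critical point $x=0$. Define
$$
\overline v(x)=\limsup_{y\to x,\ t\to\infty}(u^+(y,t)+qt),\qquad\underline v(x)=\liminf_{y\to x,\ t\to\infty}(u^-(y,t)+qt).
$$
These functions are finite and nondecreasing, and they increase by $M$ over a period. By Lemma \ref{LB1}(c), they satisfy $F(x,\overline v')\le q$ and $F(x,\underline v')\ge q$ in the viscosity sense.

For small $|x|$ and any small constant $\gamma$, the supersolution $u^-$ satisfies
$$
u^-_t+\gamma u^-_x\ge-\max_{p\ge0}\bigl(F(x,p)-\gamma p\bigr)=-\frac{2(1-\gamma)^{3/2}}{3\sqrt{\cos x}} .
$$
The right-hand side equals $-q$ when $x=\gamma=0$. Let $|x|,|y|\le\delta$ and $t'\ge t+2$. Apply Lemma \ref{LB1}(b) along the broken line through $(x,t)$, $(0,t+1)$, $(0,t'-1)$ and $(y,t')$. This gives
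$$
u^-(y,t')+qt'\ge u^-(x,t)+qt-C\delta .
$$
Hence $\underline v(y)\ge\overline v(x)-C\delta$ for $|x|,|y|<\delta$. So $\overline v$ and $\underline v$ are continuous at $0$ and agree there. After subtracting a constant from $u$, both equal $0$ at $x=0$ and $-M$ at $x=-2\pi$.

By (\ref{roots}) and Lemma \ref{LB1}(b), $\underline v\ge V_1$ on $[-2\pi,0]$ and $\underline v\ge V_2$ on $(-\pi/2,0]$. Thus $\underline v\ge U_M$ outside $\Sigma$.

For the upper bound, apply Lemma \ref{Lbar} on $[x_1,-\pi/2]$ with $x_1>-2\pi$ and $\zeta'=h_*+\vartheta$, where $\vartheta>0$ is small. Letting $\vartheta\to0$ and then $x_1\to-2\pi$ gives $\overline v\le V_1$ on $[-2\pi,-\pi/2)$.

Next let $-\pi/2<y<x_2<0$. On $[-\pi,x_2]$ choose a continuous $\zeta'$ strictly between $h_*$ and $h^*$, which is close in $L^1$ to $h_*$ on $[-\pi,y]$ and to $h^*$ on $[y,x_2]$. Lemma \ref{Lbar} gives, in the limit,
$$
\overline v(y)\le\max\Bigl\{\overline v(-\pi)+\int_{-\pi}^yh_*,\ \ \overline v(x_2)-\int_y^{x_2}h^*\Bigr\}.
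$$
Letting $x_2\to0$, we obtain $\overline v(y)\le\max\{V_1(y),V_2(y)\}$. Hence $\overline v=\underline v=U_M$ outside $\Sigma$, and bounded convergence finishes the proof.
\end{proof}

\section{Long--time behaviour for small surface tension}\label{S5}

Theorems \ref{T2} and \ref{T3} describe what happens when first $\eps\to0$ and then $t\to\infty$. We now take the limits in the other order. We do not claim that solutions converge for fixed $\eps$, and the computations in \cite{BBK,BCPP} show several steady states with the same mass. Nevertheless, for small $\eps$ the dynamics is close to $\rho_M$ on average.

\begin{theorem}\label{T4}
Consider (\ref{main}) with (\ref{cyl}), and fix $M>0$.

1) For every $\vartheta>0$ there is an $\eps_0=\eps_0(M,\vartheta)>0$ with the following property. If $\eps<\eps_0$, then every admissible solution of mass $M$ with $\log h^\eps_0\in L^1$ satisfies
$$
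\limsup_{T\to\infty}\frac1T\int_0^T\|h^\eps(t)-\rho_M\|_*\,dt\le\vartheta .
$$

2) Let $h^\eps$ be any smooth positive steady states of mass $M$, with fluxes $q_\eps=h^\eps+J$. Then $\|h^\eps-\rho_M\|_*\to0$ and $q_\eps\to q(M)$ as $\eps\to0$.
\end{theorem}

\begin{proof}
1) Put $d(t)=\|h(t)-\rho_M\|_*$. We claim that there is an $n$ with the following property. For every global positive solution of (\ref{reg}) for which $\eps$, $\kappa$ and $|\int h-M|$ are at most $1/n$, there is a $\tau\in[1,n]$ with
\begin{equation}\label{window}
\int_0^\tau d(t)\,dt\le\vartheta\int_0^\tau\Bigl(1+\eps\int N\,dx\Bigr)dt .
\end{equation}

Suppose not, and let $h_j$ be a counterexample for $n=j$. Since $d\le2M+1$, the failure of (\ref{window}) gives $\eps\int_0^\tau\!\int N\le C\tau$ for $1\le\tau\le j$. By (\ref{interp}) there is an $s_j\in(0,1)$ at which $\eps\int h_x^2\le C$. As $\int g=0$, the solutions $h_j(\cdot,s_j+\cdot)$ satisfy (\ref{H}) on every bounded time interval. Proposition \ref{P1} and a diagonal argument give a global viscosity solution of mass $M$. The failure of (\ref{window}) implies that this solution satisfies
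$$
\int_0^T\|\rho(t)-\rho_M\|_*\,dt\ge\vartheta T-(2M+1)\qquad\text{for all }T\ge1 .
$$
This contradicts Theorem \ref{T3}, and the claim follows.

Apply (\ref{window}) on consecutive intervals until $[0,T]$ is covered. By (\ref{ent}),
$$
\int_0^Td(t)\,dt\le C\vartheta\Bigl(T+n+\int G(h(x,0))\,dx\Bigr),
$$
where $C$ depends only on $M$. For the approximations of an admissible solution, the last integral stays bounded as $\kappa\to0$. Let $\kappa\to0$, then let $T\to\infty$, and replace $\vartheta$ by $\vartheta/C$.

2) For a steady state, (\ref{ent}) with $\kappa=0$ gives $\eps\int N\le C$. Hence (\ref{H}) holds. The primitives are $\int_0^xh^\eps-q_\eps t$. By Proposition \ref{P1}, every sequence $\eps_j\to0$ has a subsequence along which they converge to a viscosity solution of the form $U(x)-q't$. Theorem \ref{T3} shows that $q'=q(M)$ and $U'=\rho_M$.
\end{proof}

\appendix

\section{Proofs of A Priori Estimates}\label{SA}

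We begin with a pointwise identity. For a function $a(h)$ put
$$
W=a\bigl(hh_xh_{xx}-\tfrac13h_x^3\bigr),\qquad D=a\,hh_{xx}^2+a'hh_x^2h_{xx}-\tfrac13a'h_x^4 .
$$
Differentiation gives $a\,hh_xh_{xxx}=W_x-D$. Suppose that $f\mathcal H''=ha$, and let $A=f\mathcal H'$. Multiplying (\ref{reg}) by $\mathcal H'(h)$, we obtain
\begin{equation}\label{ident}
\mathcal H(h)_t+\mathcal H(h)_x+(AP)_x=g\,ahh_x+\eps\bigl(W_x-D+\lambda ahh_x^2\bigr).
\end{equation}
Let $a=(1+h)^{-1-\gamma}$, and put $X=\sqrt{h/(1+h)}\,|h_{xx}|$ and $Y=h_x^2/(1+h)$, so that $N=X^2+Y^2$. For $0\le\gamma\le1/4$,
\begin{equation}\label{coerc}
(1+h)^\gamma D\ge X^2-(1+\gamma)XY+\tfrac{1+\gamma}3Y^2\ge cN,
\end{equation}
because $1+\gamma<4/3$.

\begin{proof}[Proof of Lemma \ref{L1}]
The mass is conserved, and the oscillation of $h^{3/2}$ is at most $\frac32(\int h)^{1/2}(\int h_x^2)^{1/2}$. This gives the first inequality in (\ref{interp}), and also
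\begin{equation}\label{L2b}
\int(1+h)^2\le C(1+\|h\|_\infty)\le C\Bigl(1+\int h_x^2\Bigr)^{1/3}.
\end{equation}
The second inequality follows from (\ref{L2b}) and $\int h_x^2\le(\int N)^{1/2}(\int(1+h)^2)^{1/2}$.

Define $G$ by $G''=(h^{-2}+\kappa h^{-3})/(1+h)$ and $G(\infty)=G'(\infty)=0$. It has the stated bound. Integrate (\ref{ident}) with $\mathcal H=G$ and $a=(1+h)^{-1}$. After an integration by parts, the term containing $g$ is at most $\|g'\|_\infty\int h$. By (\ref{coerc}),
$$
\frac d{dt}\int G+c\,\eps\int N\le C+\eps|\lambda|\int h_x^2 .
$$
The last term is absorbed by means of (\ref{interp}) and Young's inequality.
\end{proof}

From here on we assume (\ref{H}). Recall that $\eps=E^{-64}$ and $K=E^5$. H\"older's inequality and (\ref{interp}) give
\begin{equation}\label{small}
\eps\iint(h^2+h_x^2)\le CE^{-25},\qquad\eps\iint N^{3/4}\le CE^{-61/4}.
\end{equation}
We call an integrand \emph{negligible} if it is bounded by $C\eps(K^3N^{3/4}+K^4)$. By (\ref{small}), its integral is then $O(E^{-1/4})$. To recognize such terms we use the bounds
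\begin{equation}\label{point}
|h_x|\le CK^{1/2}N^{1/4},\qquad\min\{1,h\}\,|h_{xx}|\le CN^{1/2}\qquad\text{on }\{h\le4K\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L2}]
\emph{The energy.} Let $e=\frac\eps2(h_x^2-\lambda h^2)$. Then
$$
\frac d{dt}\int e+\int fP^2=\int gJ .
$$
By (\ref{H}), (\ref{L2b}) and (\ref{interp}),
\begin{equation}\label{energy}
\sup_t\ \eps\Bigl(\int h_x^2+\|h\|_\infty^3\Bigr)+\iint fP^2\le C .
\end{equation}

\emph{Moderate heights.} Let $b=\theta(h/2K)f(h)$, and let $\phi\ge0$ be smooth. We have $fP^2\ge bP^2\ge bg^2+2bg(P-g)$ and
$$
\iint\phi gb(P-g)=\eps\iint\bigl(\lambda\phi gb\,h_x-(\phi gb)_xh_{xx}\bigr).
$$
Since $|b|+h|b'|\le Ch^3$, the integrand on the right is negligible by (\ref{point}). Hence
\begin{equation}\label{moderate}
\iint\phi fP^2\ge\iint_{\{h\le2K\}}\phi\,g^2f-o(1).
\end{equation}
Note that $f\ge h^3/2$ for $h\ge1$. Taking $\phi=1$ proves the first part of (\ref{high}).

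\emph{Large heights.} Now let $b=h(1-\theta(h/K))$ and $\psi=g/\sqrt{g^2+K^{-2}}$. Then $|\psi|\le1$, $|\psi'|+|\psi''|\le CK^2$ and $|g|\le\psi g+K^{-1}$. By (\ref{energy}),
$$
\Bigl|\iint\psi bP\Bigr|\le C\Bigl(\iint_{\{h>K\}}h^{-1}\Bigr)^{1/2}\le\frac CK .
$$
Integration by parts gives
$$
\int\psi bh_{xxx}=\int\bigl(\psi''bh_x+\tfrac32\psi'b'h_x^2+\tfrac12\psi b''h_x^3\bigr).
$$
Here $|b'|\le C$, and $b''=O(1/K)$ is supported in $[K,2K]$. By (\ref{small}) and (\ref{point}),
$$
\Bigl|\iint\psi b(P-g)\Bigr|\le CK^2E^{-25}+CK^{1/2}E^{-61/4}\le\frac CK .
$$
Subtracting, we get $\iint\psi gb\le C/K$. This proves the second part of (\ref{high}).

\emph{A weighted bound for $h_{xx}$.} Let $b=h(1-\theta(h))$. Integrate by parts and substitute $\eps h_{xxx}=P-g-\eps\lambda h_x$ to find
$$
\eps\iint bh_{xx}^2=\frac\eps3\iint b''h_x^4-\iint bh_xP+\iint gbh_x+\eps\lambda\iint bh_x^2 .
$$
The first term on the right is at most $CE$, because $b''$ is supported in $[1,2]$. By (\ref{energy}), the second is at most
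$$
C\Bigl(\iint\frac{h_x^2}{1+h}\Bigr)^{1/2}\le C\Bigl(\iint N\Bigr)^{1/4}\le C(E/\eps)^{1/4}.
$$
In the third we move the derivative onto $g$, and in the fourth we use (\ref{energy}). Both are then at most $C\int\|h\|_\infty dt\le C(E/\eps)^{1/5}$, by (\ref{interp}). Since $hh_{xx}^2\le bh_{xx}^2+3N$, it follows that $\eps\iint hh_{xx}^2\le C(E/\eps)^{1/4}$. Using (\ref{energy}) and (\ref{small}) once more,
\begin{equation}\label{comm}
\eps^2\iint h^3(h_{xx}^2+h_x^2+h^2)\le C\eps^{1/3}(E/\eps)^{1/4}+CE^{-25}\to0 .
\end{equation}

\emph{The local energy balance.} Equation (\ref{reg}) implies $e_t+e_x=-\eps h_xJ_{xx}+\eps\lambda hJ_x$. For $\phi$ compactly supported in time this gives
$$
\iint\phi(fP^2-gJ)=\iint e(\phi_t+\phi_x)-\eps\iint J(2\phi_xh_{xx}+\phi_{xx}h_x+\lambda\phi_xh).
$$
The first term on the right tends to zero by (\ref{small}). So does the second, by $J^2\le h^3fP^2$, (\ref{energy}) and (\ref{comm}). Together with (\ref{moderate}), this proves (\ref{downhill}).
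\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
We have $(\eta^\kappa)''=(h^{-2}+\kappa h^{-3})(1+h)^{-5/4}$ and $0\le hf'\le4f$. With $A_j=f\eta_j'$, it follows that
\begin{equation}\label{Abd}
\begin{aligned}
|A_j|+h|A_j'|&\le Ch^2(1+h)^{-5/4},\\
|f\eta_j|+h|(f\eta_j)'|&\le Ch^2(1+h)^{-1/4},
\end{aligned}
\end{equation}
uniformly in $j$. The function $a_j=f\eta_j''/h$ equals $(1+h)^{-5/4}$ for $h\le K$, and $|a_j|+K|a_j'|\le CK^{-5/4}$ on $[K,2K]$. All of these functions vanish for $h\ge2K$. This proves (\ref{growth}) and the convergence of $\Psi_j,Q_j,B_j$.

Use (\ref{ident}) with $\mathcal H=\eta_j$ and $a=a_j$. Since $\Psi_j'=ha_j$, it reads
$$
(\eta_j)_t+(\eta_j+gQ_j)_x+g'\Psi_j=-\bigl(A_j(P-g)\bigr)_x+\eps\bigl(W_x-D+\lambda a_jhh_x^2\bigr).
$$
Multiply by $w=\varphi(x,t,u_j)$ and integrate over $I\times(t_1,t_2)$. By (\ref{prim}),
$$
w_x=\varphi_x+h\varphi_v,\qquad w_t=\varphi_t-\bigl(h+fg+f(P-g)\bigr)\varphi_v .
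$$
We obtain (\ref{lag}) as an equality, with $CE^{-1/4}$ replaced by the integral of
$$
-\eps wD-\eps w_xW+\eps\lambda wa_jhh_x^2+\eps\Xi\,(h_{xxx}+\lambda h_x),\qquad\Xi:=A_jw_x-f\eta_j\varphi_v .
$$

By (\ref{coerc}), $D\ge0$ where $h\le K$. Elsewhere $|D|\le CK^{-1/4}N$. The first term therefore contributes at most $CK^{-1/4}E=CE^{-1/4}$.

The other terms are supported in $\{h\le2K\}$. On this set $|w_x|+|(\varphi_v)_x|\le CK$ and $|w_{xx}|\le C(K^2+|h_x|)$, where the $x$-derivatives are total derivatives. By (\ref{point}) and (\ref{Abd}),
$$
|W|\le CK^{3/2}N^{3/4},\qquad|a_j|hh_x^2\le CKN^{1/2},
$$
$$
|\Xi|\le CK^{7/4},\qquad|\Xi_x|\le C\min\{1,h\}\,K^{11/4}(1+N^{1/4}).
$$
After an integration by parts replaces $\Xi h_{xxx}$ by $-\Xi_xh_{xx}$, all of these terms are negligible.
\end{proof}

\section{Results used on viscosity solutions and Young measures}

\begin{lemma}\label{LB1}
(See \cite{BC,CL,Kru}.) Let $F(x,p)$ be smooth.

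(a) Let $v$ be an upper semicontinuous subsolution of (\ref{HJ}) which is $L$-Lipschitz in $t$. Then $v(\cdot,t)$ is a subsolution of $F(x,v_x)\le L$ for each $t>0$. The analogous statement holds for supersolutions, with $F(x,v_x)\ge-L$.

(b) Let $v$ be a lower semicontinuous supersolution of $e\cdot\nabla v\ge\ell$ in an open set, where $e$ is a constant vector and $\ell$ is continuous. Then $v(y+se)-v(y)\ge\int_0^s\ell(y+\tau e)\,d\tau$ for $s\ge0$, along every segment in the set.

(c) The upper relaxed limit of a locally bounded family of subsolutions is a subsolution. The lower relaxed limit of a locally bounded family of supersolutions is a supersolution.

(d) Let $v$ be locally Lipschitz and satisfy (\ref{HJ}) a.e.\ in an open set. Then $v$ is a viscosity solution there if and only if $h=v_x$ is a Kruzhkov entropy solution of $h_t+F(x,h)_x=0$.
\end{lemma}

Part (a) is obtained by adding a quadratic penalty in $t$ to the test function. For (d), cut off $F$ for large $|p|$. Both kinds of solution are then locally unique in cones of dependence. They are the limits of $v^\beta$ and of $v^\beta_x$, respectively, where $v^\beta_t+F(x,v^\beta_x)=\beta v^\beta_{xx}$ and $\beta\to0$ \cite{CL,Kru}.

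\begin{lemma}\label{LB2}
(\cite{Ball}) Let $h_j\ge0$ be bounded in $L^1$ of a set of finite measure. Then there are a subsequence and probability measures $\nu_{x,t}$ on $[0,\infty)$ such that $b(x,t,h_j)\rightharpoonup\av b:=\int b\,d\nu_{x,t}$ in $L^1$, whenever $b$ is continuous and $b(x,t,h_j)$ is equi-integrable. If $b\ge0$ is lower semicontinuous, then $\iint\av b\le\liminf\iint b(x,t,h_j)$. If $\nu_{x,t}$ is a Dirac mass a.e., then $h_j$ converges in measure.
\end{lemma}

\end{document}
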